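\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Y{\mathcal Y}
\def\D{\mathcal D}
\def\eps{\varepsilon}
\def\jb{\langle\eta\rangle}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tind}{t-ind}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sym}{\boldsymbol{\sigma}}

\begin{document}

\title[The index of elliptic systems of variable order]{A short proof of the index theorem for elliptic systems of variable order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krainer and Mendoza proved a Fredholm criterion and an index theorem for pseudodifferential systems whose orders are prescribed by bundle endomorphisms. Their proof builds a calculus of such systems and then a version of that calculus with a parameter. We prove both theorems, in the same generality, with neither calculus. A partition of unity in the base point and the eigenvalues turns the system into one of Douglis-Nirenberg type, at a loss of order that the ordinary principal symbol calculus absorbs. The operators that reduce the order can be made invertible because their index is divisible by every power of two.
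\end{abstract}

\maketitle

\section{Introduction}\label{sec-Introduction}

In this note we give a short proof of the Fredholm and index theorems of Krainer and Mendoza for systems of variable order \cite[Theorems 7.6 and 7.9]{KM}. We first recall where these systems come from and what makes them harder to handle than classical ones.

The boundary values of solutions of an elliptic wedge equation are sections of a vector bundle over the edge $\Y$, see \cite{KMwedge}. The fibers consist of sums of terms $\phi\,x^{i\sigma}\log^\ell x$, and the regularity of a boundary value is governed by the action of $x\partial_x$ on them. One is thus led to a bundle $E\to\Y$ with an arbitrary smooth endomorphism $a$, to Sobolev spaces $H^{s+a}$ modeled on the matrix weight $\jb^{s+a(y)}$, and to operators
\begin{equation}\label{Pmap}
P:H^{s+a_1}(\Y;E_1)\to H^{s-\mu+a_2}(\Y;E_2).
\end{equation}
The two theorems say that, on a closed manifold, \eqref{Pmap} is Fredholm exactly when $P$ is elliptic, and that
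\[
\ind P=\tind[\sym(P)]
\]
if in addition $P$ has a twisted homogeneous principal symbol $\sym(P)$. When $a_1$ and $a_2$ are constant real diagonal matrices, $P$ is a Douglis-Nirenberg system \cite{DN}, and diagonal matrices of powers of a Laplacian reduce it to an operator of a single order. In general the eigenvalues move, cross and branch, and $E$ has no corresponding splitting.

Our replacement for the splitting is a finite family of smooth endomorphisms $e_j$ with $\sum e_j^3=1$. Each $e_j$ lives on the part of the spectrum of $a$ whose real part is within $\eps$ of a constant $m_j$. After recalling the definitions in Section~\ref{sec-Definitions}, we construct these families in Section~\ref{sec-Partitions} and show that they cut $P$ into ordinary pseudodifferential operators. The orders of the pieces obey the Douglis-Nirenberg rule up to $2\eps$. Remainders in the ordinary calculus of type $(1,\delta)$ gain $1-\delta$, so for small $\eps$ we can compute products piece by piece with principal symbols alone.

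In Section~\ref{sec-Reductions} we assemble operators $\Lambda_t$ with leading symbol $|\eta|^{ta}$. The product $\Lambda_t\Lambda_{-t/2}\Lambda_{-t/2}$ is the identity up to negative order. Hence $\ind\Lambda_t=-2\ind\Lambda_{-t/2}$, which forces $\ind\Lambda_t=0$, and a correction of finite rank makes $\Lambda_t$ invertible. Section~\ref{sec-Fredholm} deduces the two theorems.

Three remarks on earlier work are in order. First, the plan of composing $P$ with invertible order reductions and then applying the Atiyah-Singer theorem is that of \cite{KM}. So is the use of Riesz projections and of Cauchy's formula to estimate matrix powers. In \cite{KM} the plan is carried out by establishing composition, parametrices, and invariance under changes of coordinates and frames for the twisted classes, and by repeating this with a parameter to obtain invertibility \cite[Theorem 6.9]{KM}. These are the steps we remove. The twisted calculus has other uses in boundary value problems and is not reproved here; we take definitions from \cite{KM}, but no results. Second, scalar operators of variable order go back to Unterberger and Bokobza \cite{UB} and Vi\v sik and \`Eskin \cite{VE}, and freezing a scalar order on small sets is a familiar device in that subject. Our partitions localize in the spectrum as well. Third, the divisibility argument is an iteration of the well-known index proof that the unilateral shift has no square root.

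\section{Operators of variable order}\label{sec-Definitions}

Let $\Y$ be a closed manifold and fix $\delta\in(0,1)$. A pair $(E,a)$ consists of a smooth complex vector bundle $E\to\Y$ and a section $a\in C^\infty(\Y;\End(E))$. For $\varrho>0$ put $\varrho^a=\exp(a\log\varrho)$. In coordinates, $\jb=(1+|\eta|^2)^{1/2}$, and $\lesssim$ denotes inequality up to a constant that is uniform in $\eta$ and locally uniform in $y$. The next three definitions are those of \cite{KM}.

\begin{definition}
An \emph{admissible chart} for $(E,a)$ is a coordinate domain $\Omega$ together with a trivialization of $E$ over $\Omega$ of the following kind. The matrices $a(y)$ are block diagonal with respect to a fixed decomposition $\C^M=\bigoplus V_k$, and the closures of the sets $\bigcup_{y\in\Omega}\spec(a(y)|_{V_k})$ are pairwise disjoint and have diameter less than $\delta$. If two pairs are in play, we require such a trivialization for each.
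\end{definition}

Given $y_0\in\Y$ and $r>0$, surround the distinct eigenvalues of $a(y_0)$ by open disks $D$ of radius less than $r$ with disjoint closures. These disks cover $\spec a(y)$ for all $y$ in a neighborhood $U$ of $y_0$. The Riesz projections
\begin{equation}\label{Riesz}
\Pi_D(y)=\frac1{2\pi i}\int_{\partial D}(\sigma-a(y))^{-1}\,d\sigma,\qquad y\in U,
\end{equation}
are smooth and add up to $1$. Taking $r=\delta/2$ and trivializing their ranges near $y_0$, we see that admissible charts cover $\Y$.

\begin{definition}
A \emph{twisted symbol} of order $\mu\in\R$ in an admissible chart for $(E_1,a_1)$ and $(E_2,a_2)$ is a smooth matrix function $p(y,\eta)$ such that
\begin{equation}\label{Twisted}
\|\jb^{a_2}(\partial_y^\alpha\partial_\eta^\beta p)\jb^{-a_1}\|\lesssim\jb^{\mu-|\beta|+\delta|\alpha|}\quad\text{for all }\alpha,\beta.
\end{equation}
The class $\Psi^\mu_{1,\delta}(\Y;(E_1,a_1),(E_2,a_2))$, or $\Psi^\mu(a_1,a_2)$ for short, consists of the pseudodifferential operators $P:C^\infty(\Y;E_1)\to C^\infty(\Y;E_2)$ of type $(1,\delta)$ whose full symbol $p$ in every admissible chart satisfies \eqref{Twisted}.

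Such a $P$ is \emph{elliptic} if $\Y$ is covered by admissible charts in which $p$ is invertible and
\begin{equation}\label{Elliptic}
\|\jb^{a_1}p^{-1}\jb^{-a_2}\|\lesssim\jb^{-\mu}
\end{equation}
for large $\eta$. It has a \emph{twisted homogeneous principal symbol} if $\Y$ is covered by admissible charts in which $p=p_0+p_1$, where $p_1$ is a twisted symbol of order $\mu-1+\delta$, and $p_0$ agrees for large $\eta$ with a smooth function $\sym(P)$ on $\{\eta\ne0\}$ satisfying
\begin{equation}\label{Homogeneous}
\sym(P)(y,\varrho\eta)=\varrho^\mu\varrho^{-a_2(y)}\sym(P)(y,\eta)\varrho^{a_1(y)},\qquad\varrho>0.
\end{equation}
In both cases ``large'' is meant locally uniformly in $y$.
\end{definition}

\begin{definition}\label{Sobolev}
A distribution $u\in\D'(\Y;E)$ belongs to $H^{s+a}(\Y;E)$ if $L(u|_\Omega)\in L^2_{\rm loc}$ in every admissible chart $\Omega$, where $L$ is a properly supported operator with full symbol $\jb^{s+a(y)}$.
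\end{definition}

The notations $S^r_{1,\tau}$, $\Psi^r_{1,\tau}$ and $H^s$ refer to the ordinary H\"ormander classes, with $0\le\tau<1$, and to the ordinary Sobolev spaces. We use the following classical facts. For (I) and (II) see \cite{H67}, \cite[Chapter 2]{H71}, \cite{Kg} and \cite[Chapter I]{Sh}. Statement (III) is the Atiyah-Singer theorem \cite{AS}.

\begin{enumerate}[(I)]
\item Operators $A\in\Psi^r_{1,\tau}$ have smooth kernels off the diagonal. The local full symbols of $A$, taken modulo $S^{r-1+\tau}_{1,\tau}$, define its principal symbol on $T^*\Y$. The principal symbol map is linear, multiplicative and onto, and its kernel is $\Psi^{r-1+\tau}_{1,\tau}$. If $A$ has full symbol $p$ and $e(y)$, $f(y)$ are smooth matrices, then the full symbol of $fAe$ is, for every $N$,
\begin{equation}\label{Expansion}
\sum_{|\gamma|<N}\frac1{\gamma!}\,f\,(\partial_\eta^\gamma p)\,D_y^\gamma e\quad\text{modulo }S^{r-(1-\tau)N}_{1,\tau}.
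\end{equation}

\item Let $A\in\Psi^r_{1,\tau}$ and $s\in\R$. On $\Y$ the map $A:H^s\to H^{s-r}$ is bounded, and it is compact if $A$ has order less than $r$. It is Fredholm if and only if $A$ is elliptic, that is, its principal symbol has an inverse of size $O(\jb^{-r})$ for large $\eta$. If $A$ is elliptic and properly supported on an open set, then $Av\in H^{s-r}_{\rm loc}$ if and only if $v\in H^s_{\rm loc}$. If $K$ has negative order, then the kernel of $1+K$ in $\D'(\Y;E)$ is a finite-dimensional space of smooth sections, and the range has a complement of the same dimension consisting of smooth sections.

\item A classical elliptic operator on $\Y$ with homogeneous principal symbol $h$ has index $\tind[h]$. Here $\tind$ is the topological index, and the class $[h]\in K(T^*\Y)\cong K(B^*\Y,S^*\Y)$ is defined by the two bundles and the isomorphism $h$ between their pull-backs to the cosphere bundle $S^*\Y$.
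\end{enumerate}

The necessity of ellipticity in (II) enters only in the implication (c)$\Rightarrow$(a) of Theorem~\ref{FredholmTheorem}. It is used in the same way in \cite{KM}.

\section{Spectral partitions of unity}\label{sec-Partitions}

For the rest of the paper let
\[
\eps=\frac{1-\delta}8,\qquad\delta'=\delta+4\eps<1.
\]
Choose a Riemannian metric $g$ on $\Y$ and a smooth function $w>0$ on $T^*\Y$ that equals $|\eta|_g$ for $|\eta|_g\ge1$.

\begin{lemma}\label{Powers}
Let $c(y)$ be a smooth square matrix on a coordinate domain. Then $(\jb/w)^c\in S^0_{1,0}$. If all eigenvalues of all $c(y)$ have real part less than $r$, then $w^c$ and $\jb^c$ belong to $S^r_{1,0}$.
\end{lemma}

\begin{proof}
Locally in $y$ we have $\varrho^{c(y)}=\frac1{2\pi i}\int_\Gamma\varrho^\sigma(\sigma-c(y))^{-1}\,d\sigma$ with a fixed contour $\Gamma$. The scalar symbols $(\jb/w)^\sigma$, $\sigma\in\Gamma$, form a bounded set in $S^0_{1,0}$. Under the hypothesis on the eigenvalues we can take $\Gamma$ in $\{\Re\sigma<r\}$, and then $w^\sigma$ and $\jb^\sigma$ form bounded sets in $S^r_{1,0}$.
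\end{proof}

In particular $(\jb/w)^{\pm a}$ is bounded, locally in $y$. We may therefore replace $\jb$ by $w$ in \eqref{Twisted} and \eqref{Elliptic}, and we do so from now on.

\begin{lemma}\label{Partition}
For each pair $(E,a)$ there are finitely many $e_j\in C^\infty(\Y;\End(E))$ commuting with $a$, and numbers $m_j\in\R$, such that $\sum e_j^3=1$ and the following hold.
\begin{enumerate}[(a)]
\item $e_ie_j=0$ if $|m_i-m_j|\ge2\eps$.
\item $w^{ta}e_j\in S^{tm_j+\eps}_{1,0}$ for $-1\le t\le1$.
\item In every admissible chart there are constant projections $\theta_j$, commuting with $a$, such that $e_j=\theta_je_j\theta_j$ and such that $w^{\pm a}\theta_j$ and $\jb^{\pm a}\theta_j$ belong to $S^{\pm m_j+\eps+\delta}_{1,0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\Y$ by finitely many sets $U$ as in \eqref{Riesz}, with $r=\eps$, and choose $\varphi_U\in C_c^\infty(U)$ with $\sum\varphi_U^3=1$. For each $j=(U,D)$ let $e_j=\varphi_U\Pi_D$, and let $m_j$ be the real part of the center of $D$. Then $\sum e_j^3=1$. Spectral projections of $a(y)$ for disjoint disks have product zero, which gives (a). For (b), apply Lemma~\ref{Powers} to $ta$ in local frames of the subbundle $\ran\Pi_D$.

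In an admissible chart $\Omega$ the resolvent of $a$ is block diagonal, hence so is $e_j$. Let $\theta_j$ be the identity on those blocks $V_k$ on which $e_j$ does not vanish identically over $\Omega$, and zero on the other blocks. On each selected block $a$ has, at some point of $\Omega$, an eigenvalue in $D$. All its eigenvalues on that block, at all points of $\Omega$, therefore satisfy $|\Re\sigma-m_j|<\eps+\delta$. Now (c) follows from Lemma~\ref{Powers}.
\end{proof}

We use cubes because one factor $e_j$ will go into a symbol and one on each side of the corresponding operator. When there are two pairs, we write $(e_j,m_j)$ for the partition of $(E_1,a_1)$ and $(f_i,n_i)$ for that of $(E_2,a_2)$.

\begin{proposition}\label{Pieces}
Let $\nu_{ij}=\mu+m_j-n_i+2\eps$. If $p$ is a twisted symbol of order $\mu$, then $f_ipe_j\in S^{\nu_{ij}}_{1,\delta}$. If $P\in\Psi^\mu(a_1,a_2)$, then $f_iPe_j\in\Psi^{\nu_{ij}}_{1,\delta}$, and its principal symbol over an admissible chart is $f_ipe_j$, where $p$ is the full symbol of $P$ in that chart.
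\end{proposition}

\begin{proof}
In an admissible chart we have
\[
\|w^{a_1}\partial_y^\gamma e_j\|\lesssim w^{m_j+\eps+\delta|\gamma|},\qquad
\|(\partial_y^\gamma f_i)w^{-a_2}\|\lesssim w^{-n_i+\eps+\delta|\gamma|}.
\]
For $\gamma=0$ this is Lemma~\ref{Partition}(b). For $\gamma\ne0$ it follows from Lemma~\ref{Partition}(c), since $\partial_y^\gamma e_j=\theta_j(\partial_y^\gamma e_j)\theta_j$, and similarly for $f_i$. Multiplying these bounds with \eqref{Twisted} gives
\[
\|(\partial_y^{\gamma'}f_i)(\partial_y^\alpha\partial_\eta^\beta p)(\partial_y^\gamma e_j)\|\lesssim w^{\nu_{ij}-|\beta|+\delta(|\gamma'|+|\alpha|+|\gamma|)}.
\]
By Leibniz' rule, $f_i(\partial_\eta^\gamma p)D_y^\gamma e_j\in S^{\nu_{ij}-(1-\delta)|\gamma|}_{1,\delta}$ for every $\gamma$. The case $\gamma=0$ is the first assertion. Taking $N$ large in \eqref{Expansion}, we find that the full symbol of $f_iPe_j$ equals $f_ipe_j$ modulo $S^{\nu_{ij}-1+\delta}_{1,\delta}$. This proves the second.
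\end{proof}

\section{Order reductions and Sobolev spaces}\label{sec-Reductions}

Fix a pair $(E,a)$. For $-1\le t\le1$, Lemma~\ref{Partition}(b) and (I) provide operators $T_{j,t}\in\Psi^{tm_j+\eps}_{1,0}$ with principal symbol $w^{ta}e_j$. We take $T_{j,0}=e_j$ and make the other choices arbitrarily; no continuity in $t$ is needed. Put
\[
\Lambda_t=\sum_je_jT_{j,t}e_j,
\]
so that $\Lambda_0=1$.

\begin{proposition}\label{Invertible}
Each $\Lambda_t$ differs by a smoothing operator from an operator $R_t$ that is bijective on $\D'(\Y;E)$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{Triple}
\Lambda_{t_1}\Lambda_{t_2}\Lambda_{t_3}\in1+\Psi^{7\eps-1}_{1,0}\quad\text{if }t_1+t_2+t_3=0.
\end{equation}
The term of the product with indices $i,j,k$ contains the factors $e_ie_j$ and $e_je_k$. So this term and $e_i^3e_j^3e_k^3$ both vanish unless $m_i$ and $m_k$ are within $2\eps$ of $m_j$. In that case the term has order
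\[
t_1m_i+t_2m_j+t_3m_k+3\eps=t_1(m_i-m_j)+t_3(m_k-m_j)+3\eps\le7\eps
\]
and principal symbol $e_i^3e_j^3e_k^3$. These symbols add up to $1$, which proves \eqref{Triple}.

Since $7\eps<1$, the last statement of (II) applies to these products, and in particular to $\Lambda_{-t}\Lambda_t$ and $\Lambda_t\Lambda_{-t}$. As $\ker\Lambda_t\subset\ker\Lambda_{-t}\Lambda_t$ and $\ran\Lambda_t\supset\ran\Lambda_t\Lambda_{-t}$, the kernel of $\Lambda_t$ in $\D'$ and some complement of its range are finite-dimensional spaces of smooth sections. The index of linear maps with finite-dimensional kernel and cokernel is additive under composition. Thus \eqref{Triple}, applied to $\Lambda_t\Lambda_{-t/2}\Lambda_{-t/2}$, gives
\[
\ind\Lambda_t=-2\ind\Lambda_{-t/2}=4\ind\Lambda_{t/4}=\cdots.
\]
An integer divisible by every power of two is zero, so $\ind\Lambda_t=0$.

Choose an $L^2$-orthonormal basis $u_1,\dots,u_d$ of the kernel and a basis $v_1,\dots,v_d$ of the complement. Then $R_t=\Lambda_t+\sum_l\langle\,\cdot\,,u_l\rangle v_l$ is bijective.
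\end{proof}

\begin{proposition}\label{Spaces}
For every $s\in\R$ the operators $R_{-1}$ and $R_1$ restrict to bijections
\[
R_{-1}:H^s(\Y;E)\to H^{s+a}(\Y;E),\qquad R_1:H^{s+a}(\Y;E)\to H^s(\Y;E).
\]
\end{proposition}

\begin{proof}
Let $\Omega$ and $L$ be as in Definition~\ref{Sobolev}. We compute over $\Omega$ with properly supported representatives of our operators, which changes their values only by smooth sections. Modulo smoothing operators,
\[
LR_{-1}=\sum_j(L\theta_j)(e_jT_{j,-1}e_j).
\]
Since $\theta_j$ is constant, $L\theta_j$ has full symbol $\jb^{s+a}\theta_j\in S^{s+m_j+\eps+\delta}_{1,0}$. The sum therefore lies in $\Psi^{s+\delta+2\eps}_{1,0}$ and has principal symbol
\[
\sum_j\jb^{s+a}w^{-a}e_j^3=\jb^s(\jb/w)^a.
\]
By Lemma~\ref{Powers} this is an elliptic element of $S^s_{1,0}$, while the remainder has order $s+\delta+2\eps-1<s$. Hence $LR_{-1}$ is elliptic of order $s$ over $\Omega$. For $v\in\D'(\Y;E)$ it follows that $L((R_{-1}v)|_\Omega)\in L^2_{\rm loc}$ if and only if $v|_\Omega\in H^s_{\rm loc}$.

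Thus $R_{-1}v\in H^{s+a}$ if and only if $v\in H^s$. As $R_{-1}$ is bijective on $\D'$, this gives the first bijection. The operator $R_1R_{-1}$ is bijective on $\D'$, and it is elliptic of order zero by \eqref{Triple}. So it is bijective on $H^s$, which gives the second.
\end{proof}

We make $H^{s+a}$ a Hilbert space by means of $R_{-1}$. Both maps in Proposition~\ref{Spaces} are then topological isomorphisms. By the closed graph theorem, this is the only Banach space topology for which the inclusion $H^{s+a}\subset\D'$ is continuous. In particular it is the topology used in \cite{KM}, where the norm is pulled back from $L^2$ by an operator with a pseudodifferential inverse.

\section{Fredholm theory and the index}\label{sec-Fredholm}

Let $P\in\Psi^\mu(a_1,a_2)$. With superscripts indicating the pair to which an operator belongs, put
\[
Q=R^{(2)}_1\,P\,R^{(1)}_{-1}.
\]

\begin{proposition}\label{Reduction}
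If $p$ is a twisted symbol of order $\mu$, then $w^{a_2}p\,w^{-a_1}\in S^\mu_{1,\delta'}$. The operator $Q$ belongs to $\Psi^\mu_{1,\delta'}$, and its principal symbol over an admissible chart is $w^{a_2}p\,w^{-a_1}$, where $p$ is the full symbol of $P$ in that chart.
\end{proposition}

\begin{proof}
Let $b=w^{a_2}p\,w^{-a_1}$. We have
\begin{align*}
b&=\sum_{i,j}(f_iw^{a_2}f_i)\,(f_ipe_j)\,(w^{-a_1}e_j^2),\\
Q&=\sum_{i,j}(f_iT^{(2)}_{i,1})\,(f_iPe_j)\,(T^{(1)}_{j,-1}e_j)\quad\text{modulo smoothing operators}.
\end{align*}
By Lemma~\ref{Partition}(b) and Proposition~\ref{Pieces}, the three factors in either sum have orders $n_i+\eps$, $\nu_{ij}$ and $-m_j+\eps$, which add up to $\mu+4\eps$. So $b\in S^{\mu+4\eps}_{1,\delta}$. If $p$ is the full symbol of $P$, the factors in the first sum are principal symbols of those in the second. The full symbol of $Q$ then equals $b$ modulo
\[
S^{\mu+4\eps-1+\delta}_{1,\delta}\subset S^{\mu-1+\delta'}_{1,\delta'}.
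\]

It remains to show that $\|\partial_y^\alpha\partial_\eta^\beta b\|\lesssim w^{\mu-|\beta|+\delta'|\alpha|}$. For $\alpha\ne0$ this follows from $b\in S^{\mu+4\eps}_{1,\delta}$, because $4\eps+\delta|\alpha|\le\delta'|\alpha|$. For $\alpha=0$ use the identity $\partial_{\eta_k}w^{\pm a}=\pm(\partial_{\eta_k}\log w)\,a\,w^{\pm a}$. By induction, $\partial_\eta^\beta w^{\pm a}$ is the product of $w^{\pm a}$ and a polynomial in $a$ with scalar coefficients in $S^{-|\beta|}_{1,0}$, and these two factors commute. Leibniz' rule and \eqref{Twisted} now give $\|\partial_\eta^\beta b\|\lesssim w^{\mu-|\beta|}$.
\end{proof}

\begin{theorem}[Fredholm Theorem]\label{FredholmTheorem}
Let $P\in\Psi^\mu_{1,\delta}(\Y;(E_1,a_1),(E_2,a_2))$. Then $P:H^{s+a_1}(\Y;E_1)\to H^{s-\mu+a_2}(\Y;E_2)$ is bounded for all $s\in\R$, and these conditions are equivalent:
\begin{enumerate}[(a)]
\item $P$ is elliptic;
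\item this map is Fredholm for all $s\in\R$;
\item this map is Fredholm for at least one $s\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
The isomorphisms of Proposition~\ref{Spaces} identify the map with $Q:H^s\to H^{s-\mu}$. By Proposition~\ref{Reduction} and (II), the latter is bounded, and for any given $s$ it is Fredholm if and only if $Q$ is elliptic. Over any admissible chart, ellipticity of the symbol $w^{a_2}p\,w^{-a_1}$ is exactly condition \eqref{Elliptic}.
\end{proof}

\begin{theorem}[Index Theorem]\label{IndexTheorem}
Let $P\in\Psi^\mu_{1,\delta}(\Y;(E_1,a_1),(E_2,a_2))$ be elliptic with a twisted homogeneous principal symbol. Then the local functions $\sym(P)$ define an isomorphism between the pull-backs of $E_1$ and $E_2$ to $T^*\Y\setminus0$, hence a class $[\sym(P)]\in K(T^*\Y)$. For every $s\in\R$,
\[
\ind\bigl(P:H^{s+a_1}(\Y;E_1)\to H^{s-\mu+a_2}(\Y;E_2)\bigr)=\tind[\sym(P)].
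\]
\end{theorem}

\begin{proof}
Cover $\Y$ by admissible charts in which $p=p_0+p_1$ as in Section~\ref{sec-Definitions}. Proposition~\ref{Reduction} gives $w^{a_2}p_1w^{-a_1}\in S^{\mu-1+\delta}_{1,\delta'}$. By \eqref{Homogeneous}, for large $\eta$ the function $w^{a_2}p_0w^{-a_1}$ equals
\[
h(y,\eta)=|\eta|_g^\mu\,\sym(P)(y,\eta/|\eta|_g),
\]
which is homogeneous of degree $\mu$ in the ordinary sense. So $h$ represents the principal symbol of $Q$ for large $\eta$. A homogeneous representative is unique, hence the local functions $h$ agree on overlaps. They are invertible because $Q$ is elliptic. Now $\sym(P)=h$ on $S^*\Y$, and \eqref{Homogeneous} determines $\sym(P)$ from these values. Therefore $\sym(P)$ is also globally defined and invertible, and $[\sym(P)]=[h]$.

Let $Q_0$ be a classical operator with principal symbol $h$. Then $Q-Q_0$ has order $\mu-1+\delta'<\mu$, so it is compact from $H^s$ to $H^{s-\mu}$. By Proposition~\ref{Spaces} and (III),
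\[
\ind P=\ind Q=\ind Q_0=\tind[h]=\tind[\sym(P)].\qedhere
\]
\end{proof}

\begin{remark}
The proofs never compare twisted symbols in two different charts. Both theorems therefore hold if \eqref{Twisted} is assumed only in the charts of one admissible atlas, with ellipticity and twisted homogeneity understood in those charts.
\end{remark}

\end{document}
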